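\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,a4wide,hyperref}

\DeclareMathOperator\gr{gr}
\DeclareMathOperator\In{in}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\CH{CH}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\nnn}{\mathfrak{n}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\PPP}{\mathfrak{P}}
\newcommand{\QQQ}{\mathfrak{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
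\newtheorem{rem}[thm]{Remark}
\newtheorem{remuestion}[thm]{Remark-Question}

\begin{document}

\title{The number of functions needed to determine a valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of de Fernex, Ein and Ishii, extended to all characteristics by Mondal, a divisorial valuation over an affine variety $X$ is the smallest valuation with prescribed values on finitely many regular functions. We prove, over any field and in any rank, that this property characterizes Abhyankar valuations, and that the least number of functions is $\dim X$ or $\dim X+1$. Both numbers occur for divisorial valuations in every dimension. Every real Abhyankar valuation on affine $n$-space is determined by $n$ polynomials. On a smooth variety over an algebraically closed field, a real Abhyankar valuation centered at a closed point $x$ is determined by $\dim X$ functions among the valuations centered on $X$ if and only if $x$ is torsion in the Chow group of zero-cycles.
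\end{abstract}

\section{Introduction}

\subsection{Summary}
A valuation on the coordinate ring of an affine variety can sometimes be recovered from finitely many of its values, as the smallest valuation which takes them. De Fernex, Ein and Ishii \cite{dFEI} discovered this for divisorial valuations over complex varieties. Mondal \cite{Mon} derived it over every algebraically closed field from his structure and existence theorems for subdegrees. Neither result bounds the number of functions. In this article we find all valuations with this property, and the optimal bound. For a variety of dimension $n$ the results are the following.

\begin{enumerate}
\item A valuation is determined by finitely many functions iff it is an Abhyankar valuation. In that case $n+1$ functions suffice and $n-1$ do not. There is no hypothesis on the ground field, the singularities, the rank or the center.

\item For real valuations we give a criterion for $n$ functions to suffice. It is always satisfied on affine space and on normal affine toric varieties.

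\item The Chow group obstructs determination by $n$ functions, so that the bound $n+1$ is sharp for every $n$. If one compares only valuations centered on the variety, this is the sole obstruction for real Abhyankar valuations at closed points of smooth varieties over an algebraically closed field.
\end{enumerate}

\subsection{Detailed Discussion of the Main Results}

\begin{notation}
We fix an arbitrary field $\kk$ and an integral affine variety $X=\spec A$ of dimension $n\geq1$ over $\kk$, with function field $K$. All valuations are trivial on $\kk$. For a valuation $\nu$ of $K$ we put $\Gamma_\nu:=\nu(K^*)\otimes\qq$. We call $\nu$ {\em real} if $\Gamma_\nu$ is an ordered subgroup of $\rr$. It is {\em Abhyankar} if $\dim_\qq\Gamma_\nu$ and the transcendence degree of its residue field add up to $n$. It is {\em centered on $X$} if it is non-negative on $A$; its {\em center} is then the subvariety with ideal $\{h\in A:\nu(h)>0\}$. If $\Gamma$ is a divisible ordered abelian group, a {\em $\Gamma$-valuation} is a valuation with values in some ordered abelian group which contains $\Gamma$ as an ordered subgroup. It need not be surjective.
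\end{notation}

The {\em divisorial valuations over $X$} are the non-trivial integer-valued Abhyankar valuations centered on $X$.

\begin{defn}
Elements $f_1,\ldots,f_r\in A\setminus\{0\}$ {\em determine} $\nu$ if for every $\Gamma_\nu$-valuation $\mu$ of $K$,
\begin{align}\label{determine}
\mu(f_i)=\nu(f_i)\ \text{for}\ 1\leq i\leq r\quad\Longrightarrow\quad \mu(h)\geq\nu(h)\ \text{for all}\ h\in A.
\end{align}
If $\nu$ is centered on $X$, they {\em determine $\nu$ on $X$} if \eqref{determine} holds for those $\mu$ which are centered on $X$. We write $r(\nu)$ and $r_X(\nu)$ for the least possible $r$ in the two cases, or $\infty$ if there is none.
\end{defn}

\paragraph{The finiteness theorem:} In this notation \cite[Theorem 5.14]{Mon} says that $r(\nu)<\infty$ if $\kk$ is algebraically closed and $\nu$ is a divisorial valuation over $X$. The functions there come from generators of the graded ring of a projective completion, and the construction does not control their number. Our first result is the following.

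\begin{thm*}[Theorem \ref{main}]
A valuation $\nu$ of $K$ satisfies $r(\nu)<\infty$ iff it is Abhyankar, and then
$$n\leq r(\nu)\leq n+1.$$
If $\nu$ has a center of codimension $c$ on $X$, then $r_X(\nu)<\infty$ iff $\nu$ is Abhyankar, and then
$$c\leq r_X(\nu)\leq c+1.$$
\end{thm*}

In \cite[Theorem 0.2]{dFEI} the valuation $\mu$ is itself required to be divisorial over $X$, hence to have non-negative integer values on $A$. For that version we show that {\em one} function is enough (Corollary \ref{one}). The bound $n+1$ also holds for non-negative subdegrees built from divisorial valuations, however many of these there are (Corollary \ref{subdegrees}).

\paragraph{An existence theorem for arbitrary weights:} A {\em subdegree} is the negative of a minimum of finitely many discrete valuations. Mondal \cite[Theorems 4.1 and 5.10]{Mon} uses Rees valuations to attach a subdegree to every finitely generated integer-valued filtration of $A$. Our main tool, Theorem \ref{existence}, is a counterpart for weights $w_i$ in any ordered group. It computes the minimum of all valuations with $\mu(f_i)\geq w_i$ by means of an explicit finite set of Abhyankar valuations, which we call {\em vertices}.

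This tool has several predecessors. For real weights it is a form of the description of the Shilov boundary of an affinoid \cite[Section 2.4]{Ber}, and the existence of vertices is closely related to the dimension theorem of Bieri and Groves \cite{BG}. Jonsson and Wu \cite{JW} have recently studied real filtrations and projective completions by non-Archimedean methods. In higher rank, Halevi \cite{Hal} treats maximum principles over valuation rings, and \cite{DHLY} proves finiteness results for the values of rational functions on families of Abhyankar valuations. We give a direct proof of the statement we need.

\paragraph{When $n$ functions suffice:} For real valuations the choice between $n$ and $n+1$ is decided by a uniqueness property.

\begin{thm*}[Part of Theorem \ref{criterion}]
A real Abhyankar valuation $\nu$ has $r(\nu)=n$ iff there is a dominant morphism $X\to\aaa^n$ such that $\nu$ is the only extension to $K$ of its restriction to $\kk(\aaa^n)$. In particular $r(\nu)=n$ if $X=\aaa^n$.
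\end{thm*}

On $\aaa^n$ the $i$-th polynomial can be taken in the first $i$ variables. A connection between the finiteness theorem and MacLane's key polynomials \cite{Mac} was already pointed out in \cite{dFEI}. Our one-variable step refines a uniqueness theorem of Matignon and Ohm \cite{MO1}, which they showed to fail in higher rank \cite{MO2}. The equality $r(\nu)=n$ on $\aaa^n$ fails in higher rank too (Example \ref{rank-two}).

\paragraph{Zero-cycles and sharpness:} If $r_X(\nu)$ equals the codimension of the center of a non-trivial valuation $\nu$, then the center is torsion in the Chow group (Proposition \ref{obstruction}). Together with a theorem of Murthy \cite{Mur}, the preceding results give a converse at closed points.

\begin{thm*}[Theorem \ref{exact}]
Let $\kk$ be algebraically closed and $X$ smooth. For every real Abhyankar valuation $\nu$ centered at a closed point $x$,
$$r_X(\nu)=\begin{cases}n&\text{if $[x]$ is torsion in $\CH_0(X)$,}\\ n+1&\text{otherwise.}\end{cases}$$
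\end{thm*}

Thus the number depends only on the point, however complicated the valuation is. In every dimension there is a smooth complex variety on which even the order of vanishing at a point needs $n+1$ functions (Corollary \ref{sharp}). We do not obtain a similar formula for $r(\nu)$ when $[x]$ is torsion; see Remark-Question \ref{question}.

\subsection{Organization}
Section \ref{sec-prelim} collects facts about valuations. In Section \ref{sec-existence} we prove the existence theorem, and in Section \ref{sec-finite} we deduce the finiteness theorem and its corollaries. Section \ref{sec-n} treats determination by $n$ functions. Section \ref{sec-cycles} contains the results on Chow groups.

\section{Initial Forms, Extensions and Limits}\label{sec-prelim}

The material of this section is standard; see \cite[Chapter VI]{Bou} for the valuation theory. For a valuation $\nu$ of $K$ let
$$\gr_\nu K:=\bigoplus_\gamma\{h:\nu(h)\geq\gamma\}/\{h:\nu(h)>\gamma\},$$
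and let $\In(h)$ be the class of $h\in K^*$ in degree $\nu(h)$. This ring is a domain. Its transcendence degree over $\kk$ is $\dim_\qq\Gamma_\nu$ plus that of the residue field.

We call $f_1,\ldots,f_m\in K^*$ {\em $\nu$-independent} if the $\In(f_i)$ are algebraically independent over $\kk$. With $w_i:=\nu(f_i)$, this means that
\begin{align}\label{monomial}
\nu\Big(\sum_a c_af^a\Big)=\min\{a\cdot w: c_a\neq0\}
\end{align}
for every non-zero polynomial with coefficients $c_a\in\kk$. The $f_i$ are then algebraically independent, and $\nu$ restricts to the {\em monomial valuation} of $\kk(f_1,\ldots,f_m)$ with weights $w_i$. Hence $\nu$ is Abhyankar iff there are $n$ elements which are $\nu$-independent. In that case their values span $\Gamma_\nu$. Moreover, any $\nu$-independent family can then be completed to $n$ elements from any given generating set of the group $K^*$, for instance from $A\setminus\{0\}$.

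We use the following facts about a field extension $L/F$.
\begin{enumerate}
\item[(E1)] Every valuation of $F$ extends to $L$, with values in a larger group. If $L/F$ is algebraic, the values stay in the divisible hull and the extension of graded rings is algebraic. If $L/F$ is normal, any two extensions are conjugate.
\item[(E2)] If $L/F$ is finite, there are finitely many extensions. They correspond bijectively, by localization, to the maximal ideals of the integral closure in $L$ of the valuation ring.
\end{enumerate}

\begin{lemma}\label{separate}
Let $f_1,\ldots,f_n$ be a transcendence basis of $K$, let $\omega$ be a monomial valuation of $\kk(f_1,\ldots,f_n)$, and let $E$ be a non-empty set of extensions of $\omega$ to $K$. There is $g\in K^*$, integral over $\kk[f_1,\ldots,f_n]$, such that $E$ is exactly the set of extensions at which the value of $g$ is smallest.
\end{lemma}

\begin{proof}
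By (E2) and the Chinese remainder theorem, some element has value zero at the members of $E$ and positive value at the other extensions. Multiply it by a suitable non-zero polynomial in the $f_i$ to make it integral. This shifts all its values by the same amount.
\end{proof}

A condition on a $\Gamma$-valuation $\mu$ of $K$ is {\em elementary} if it is a finite Boolean combination of conditions $\mu(h)\geq\gamma$, with $h\in K^*$ and $\gamma\in\Gamma$. Examples are $\mu(h)=\gamma$, being centered on $X$, and having center inside a given subvariety.

\begin{lemma}\label{limit}
\mbox{}
\begin{enumerate}
\item Suppose that a $\Gamma$-valuation $\mu_T$ of $K$ is given for each finite subset $T$ of some set. There is a $\Gamma$-valuation which satisfies every elementary condition that holds for $\mu_T$ for all sufficiently large $T$.
\item Let $\nu$ be a valuation of $K$ and $F$ a subfield containing $\kk$. Suppose that an elementary condition holds for all $\Gamma_\nu$-valuations which agree with $\nu$ on $F$. Then there is a finite set $T\subseteq F^*$ such that it holds for all those which agree with $\nu$ on $T$.
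\end{enumerate}
\end{lemma}

\begin{proof}
Choose an ultrafilter containing all the sets $\{T:T\supseteq T_0\}$. Then $h\mapsto(\mu_T(h))_T$ is a valuation with values in the ultraproduct of the groups, which contains $\Gamma$ diagonally. This proves assertion 1. If assertion 2 failed, we could choose a counterexample $\mu_T$ for each $T$. Assertion 1 would give a valuation which agrees with $\nu$ on $F$ and violates the condition.
\end{proof}

\section{The Existence Theorem for Arbitrary Weights}\label{sec-existence}

\begin{defn}
Let $\Gamma$ be a divisible ordered abelian group. A {\em weighted system} consists of $f_1,\ldots,f_r\in K^*$ and $w_1,\ldots,w_r\in\Gamma$, where $K$ is algebraic over $\kk(f_1,\ldots,f_r)$. A {\em solution} is a $\Gamma$-valuation $\mu$ of $K$ with $\mu(f_i)\geq w_i$ for all $i$. A solution $\nu$ is a {\em vertex} if there is a set $I$ of $n$ indices such that the $f_i$, $i\in I$, are $\nu$-independent and satisfy $\nu(f_i)=w_i$.
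\end{defn}

\begin{thm}[Existence theorem]\label{existence}
Consider a weighted system which has a solution, and let $R$ be the integral closure of $\kk[f_1,\ldots,f_r]$ in $K$.
\begin{enumerate}
\item The set $V$ of vertices is finite and non-empty. It consists of Abhyankar valuations with values in $\Gamma$.
\item Put $v(h):=\min_{\nu\in V}\nu(h)$. Every solution $\mu$ satisfies $\mu\geq v$ on $R$.
\item If $\mu$ is a solution and $\mu(g)=v(g)$ for some $g\in R\setminus\{0\}$, then
$$\mu(h)\geq\min\{\nu(h):\nu\in V,\ \nu(g)=v(g)\}\quad\text{for all}\ h\in R.$$
\item For each $\nu\in V$ there is $h\in R$ with $\nu(h)<\nu'(h)$ for all $\nu'\in V\setminus\{\nu\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Each vertex extends one of finitely many monomial valuations through a finite field extension. By (E1) and (E2) this gives assertion 1, except for $V\neq\emptyset$.

Fix a solution $\mu$. We first enlarge the ground field so that the weights become zero. Let $F\subseteq L$ be the fraction fields of the group algebras $\kk[t^\Gamma]\subseteq K[t^\Gamma]$. Then $L/F$ is finitely generated of transcendence degree $n$. The formula
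$$\tilde\mu\Big(\sum_\gamma a_\gamma t^\gamma\Big):=\min_\gamma\big(\mu(a_\gamma)+\gamma\big)$$
defines a valuation of $L$, because the group algebra of $\Gamma$ over $\gr_\mu K$ is a domain. Its restriction to $F$ has value group $\Gamma$ and residue field $\kk$. Let $O$ be the valuation ring of this restriction and $\mmm$ its maximal ideal. Put $z_i:=f_it^{-w_i}$ and $B:=O[z_1,\ldots,z_r]$. Then $\tilde\mu\geq0$ on $B$, and the prime ideal $\qqq:=\{b\in B:\tilde\mu(b)>0\}$ contains $\mmm B$.

Choose $y_1,\ldots,y_d\in B$ whose classes give a Noether normalization of the non-zero $\kk$-algebra $B/\mmm B$. They are algebraically independent over $F$, since a relation could be scaled to have coefficients in $O$, one of them a unit. Put $P:=O[y_1,\ldots,y_d]$. Let $C$ be the integral closure of $P$ in $L$, and $\QQQ:=\{b\in C:\tilde\mu(b)>0\}$. The valuation ring of $\tilde\mu$ dominates $C_\QQQ$.

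The ring $B/\mmm B$ is finite over $P/\mmm P$, so the finite type map $P\to B$ is quasi-finite at $\qqq$. Let $B'$ be the integral closure of $P$ in $B$. By Zariski's main theorem \cite[Tag 00Q9]{Stacks} there is $s\in B'\setminus\qqq$ with $B'_s=B_s$. Hence $B\subseteq C_\QQQ$. In particular $L$ is finite over $F(y_1,\ldots,y_d)$, and $d=n$.

Let $\Pi$ be the set of primes $\PPP\subseteq\QQQ$ of $C$ with $\PPP\cap P=\mmm P$, and put $S_0:=O\setminus\{0\}$.

\begin{claim}\label{intersection}
The set $\Pi$ is non-empty, each $C_\PPP$ with $\PPP\in\Pi$ is a valuation ring of $L$, and
$$C_\QQQ=S_0^{-1}C_\QQQ\cap\bigcap_{\PPP\in\Pi}C_\PPP.$$
\end{claim}

\begin{proof}
Put $S:=P\setminus\mmm P$. Then $S^{-1}P$ is the ring of the Gauss valuation of $F(y_1,\ldots,y_n)$. Its integral closure in $L$ is $S^{-1}C$, so the $C_\PPP$ are valuation rings by (E2).

The rings $S_0^{-1}P$ and $S^{-1}P$ are integrally closed, and their intersection is $P$. An element of $L$ integral over both therefore has its minimal polynomial over $P$. Thus $C=S_0^{-1}C\cap S^{-1}C$, and localizing gives
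$$C_\QQQ=S_0^{-1}C_\QQQ\cap S^{-1}C_\QQQ.$$
The domain $S^{-1}C_\QQQ$ is the intersection of the rings $C_{\PPP'}$, where $\PPP'\subseteq\QQQ$ runs over the primes disjoint from $S$. It suffices to show that every such $\PPP'$, including the zero ideal, lies in a member of $\Pi$.

Each element of $P$ is an element of $O$ times an element of $S$. So $\PPP'\cap P=\nnn P$ for a prime $\nnn$ of $O$. The polynomial ring $P/\nnn P$ over the valuation ring $O/\nnn$ is integrally closed, and the domain $C/\PPP'$ is integral over it. Since $\mmm P\subseteq\QQQ\cap P$, the going-down theorem yields a prime between $\PPP'$ and $\QQQ$ which lies over $\mmm P$.
\end{proof}

For $\PPP\in\Pi$ let $\tilde\nu_\PPP:L^*\to\Gamma$ be the corresponding extension of the Gauss valuation, and $\nu_\PPP$ its restriction to $K$. Since $B\subseteq C_\PPP$, the valuation $\nu_\PPP$ is a solution. The image of $B$ in the residue field of $C_\PPP$ is generated over $\kk$ by the residues of the $z_i$, and it contains the algebraically independent residues of $y_1,\ldots,y_n$. So there is a set $I$ of $n$ indices for which the $z_i$ have algebraically independent residues. For a polynomial in the $f_i$, $i\in I$, the identity
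$$\sum c_af^a=\sum c_at^{a\cdot w}z^a$$
now shows that $\nu_\PPP$ satisfies \eqref{monomial}. Hence $\nu_\PPP$ is a vertex, and $V\neq\emptyset$.

The ring $S_0^{-1}C_\QQQ$ is integrally closed in $L$ and contains $F$ and the $f_i$. So it contains $R$. Let $h\in R\setminus\{0\}$, and let $\gamma\in\Gamma$ be at most $\nu_\PPP(h)$ for every $\PPP\in\Pi$. Claim \ref{intersection} gives $ht^{-\gamma}\in C_\QQQ$. Therefore
\begin{align}\label{local-min}
\mu(h)\geq\min_{\PPP\in\Pi}\nu_\PPP(h),
\end{align}
which proves assertion 2. If $\mu(g)=v(g)$, then $gt^{-v(g)}$ lies in $C_\QQQ$ and has $\tilde\mu$-value zero. It is thus a unit of $C_\QQQ$ and of every $C_\PPP$. So $\nu_\PPP(g)=v(g)$ for all $\PPP\in\Pi$, and \eqref{local-min} proves assertion 3.

Finally let $\nu$ be a vertex, with index set $I$, and let $\omega$ be its restriction to $\kk(f_i:i\in I)$. Apply Lemma \ref{separate} with $E=\{\nu\}$ to obtain $g$. Every vertex $\nu'$ satisfies $\nu'\geq\nu$ on $\kk[f_i:i\in I]$. It also satisfies $\nu'(g)\geq\nu(g)$, by assertion 2 for the subsystem indexed by $I$. If $\nu'\neq\nu$ extends $\omega$, then $\nu'(g)>\nu(g)$. If $\nu'$ does not extend $\omega$, then $\nu'(p_{\nu'})>\nu(p_{\nu'})$ for some $p_{\nu'}\in\kk[f_i:i\in I]$. The product of $g$ and all the $p_{\nu'}$ proves assertion 4.
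\end{proof}

\begin{rem}
In the setting of \cite{Mon}, let $\delta$ be a non-negative degree-like function whose graded ring is generated by $t$ and the $f_it^{d_i}$. Put $\bar\delta(h):=\lim\delta(h^m)/m$. For the weights $w_i=-d_i$ we have $v=-\bar\delta$ on $A$. Indeed, every solution is at least $-\delta$, hence at least $-\bar\delta$. On the other hand, the valuations whose minimum is $-\bar\delta$ by \cite[Theorem 5.10]{Mon} are solutions. Thus $-v$ is, up to a factor, Mondal's normalizing subdegree.
\end{rem}

\section{Finite Determination}\label{sec-finite}

We first show that {\em any} $n$ independent regular functions become a determining family after one more function is added. The argument applies to several valuations at once.

\begin{prop}\label{upper}
Let $f_1,\ldots,f_n\in A$ be algebraically independent. Let $\omega$ be the monomial valuation with weights $w_1,\ldots,w_n\in\Gamma$, and $E$ a non-empty set of extensions of $\omega$ to $K$. There is $f_0\in A\setminus\{0\}$ on which all members of $E$ take the same value $w_0$, and which has the following property. If a $\Gamma$-valuation $\mu$ satisfies
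$$\mu(f_0)\leq w_0,\qquad\mu(f_i)\geq w_i\quad(1\leq i\leq n),$$
then $\mu(h)\geq\min_{\nu\in E}\nu(h)$ for all $h\in A$.
\end{prop}

\begin{proof}
The vertices of the system $(f_i,w_i)_{1\leq i\leq n}$ are exactly the extensions of $\omega$. Put $P:=\kk[f_1,\ldots,f_n]$, and let $R$ and $v$ be as in Theorem \ref{existence}. Inverting the non-zero elements of $P$ turns both $A$ and $R$ into $K$.

Let $g\in R$ be given by Lemma \ref{separate}, and let $x_1,\ldots,x_N$ generate $A$. Choose $q\in P\setminus\{0\}$ such that $qg\in A$ and $qx_l\in R$ for all $l$. Put $f_0:=qg\in A\cap R$ and $w_0:=v(f_0)$. Then $E$ is the set of vertices with value $w_0$ on $f_0$. Since $f_0x_l\in R$, we have $A\subseteq R[1/f_0]$.

Let $\mu$ be as in the statement. Assertion 2 of Theorem \ref{existence} gives $\mu(f_0)=w_0$. For $h\in A$ choose $m$ with $f_0^mh\in R$. Assertion 3 gives
$$mw_0+\mu(h)\geq\min_{\nu\in E}\nu(f_0^mh)=mw_0+\min_{\nu\in E}\nu(h).\qedhere$$
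\end{proof}

\begin{prop}\label{lower}
\mbox{}
\begin{enumerate}
\item If $f_1,\ldots,f_r$ determine $\nu$, then $\nu$ is Abhyankar and $K$ is algebraic over $\kk(f_1,\ldots,f_r)$.
\item If $\nu$ has a center of codimension $c$ and $f_1,\ldots,f_r$ determine $\nu$ on $X$, then $\nu$ is Abhyankar and $r\geq c$. If $r=c$, then the $f_i$ are $\nu$-independent, and their values are positive and span $\Gamma_\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_1,\ldots,x_N$ be non-zero generators of $A$. Form a weighted system from the $f_i^{\pm1}$, with weights $\pm\nu(f_i)$, and the $x_l$. Give $x_l$ the weight $\nu(x_l)$ in case 1 and the weight $0$ in case 2. Since $\nu$ is a solution, there is a vertex $\nu'$. It agrees with $\nu$ on the $f_i$, and in case 2 it is centered on $X$. By hypothesis $\nu'\geq\nu$ on $A$.

Let $u_1,\ldots,u_n$ be members of the system which exhibit $\nu'$ as a vertex, and let $w_1,\ldots,w_n$ be their weights. Replacing $f_i^{-1}$ by $f_i$ where it occurs, we may assume that they lie in $A$. For a non-zero polynomial $p=\sum c_au^a$ we get
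$$\min_{c_a\neq0}a\cdot w\leq\nu(p)\leq\nu'(p)=\min_{c_a\neq0}a\cdot w.$$
So the $u_j$ are $\nu$-independent with $\nu(u_j)=w_j$, and $\nu$ is Abhyankar.

In case 2, the $u_j$ of value zero restrict to algebraically independent functions on the center, so there are at most $n-c$ of them. The others have positive weight and are therefore among the $f_i$. This proves the rest of assertion 2.

In case 1, suppose that some $h\in A$ is transcendental over $F:=\kk(f_1,\ldots,f_r)$. Extend $\nu|_F$ to $F(h)$ by giving $h$ a weight smaller than $\nu(h)$, in a larger group if necessary. Any further extension to $K$ violates \eqref{determine}.
\end{proof}

\begin{thm}[Finiteness theorem]\label{main}
Let $\nu$ be a valuation of $K$.
\begin{enumerate}
\item $r(\nu)<\infty$ iff $\nu$ is Abhyankar, and then $n\leq r(\nu)\leq n+1$.
\item Suppose that $\nu$ has a center of codimension $c$ on $X$. Then $r_X(\nu)<\infty$ iff $\nu$ is Abhyankar, and then $c\leq r_X(\nu)\leq c+1$.
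\end{enumerate}
\end{thm}

\begin{proof}
Necessity and the lower bounds follow from Proposition \ref{lower}. If $\nu$ is Abhyankar, choose $\nu$-independent $f_1,\ldots,f_n\in A$. Proposition \ref{upper} with $E=\{\nu\}$ gives $f_0$ such that $f_0,\ldots,f_n$ determine $\nu$.

In case 2, choose first $f_{c+1},\ldots,f_n\in A$ with algebraically independent restrictions to the center. They are $\nu$-independent of value zero, and we complete them to $f_1,\ldots,f_n$. The inequalities of Proposition \ref{upper} with $i>c$ hold for every $\mu$ centered on $X$. So $f_0,\ldots,f_c$ determine $\nu$ on $X$.
\end{proof}

\begin{rem}
The number $r_X(\nu)$ does not change if \eqref{determine} is tested only on Abhyankar valuations with values in $\Gamma_\nu$. To see this, apply assertion 2 of Theorem \ref{existence} to the system in case 2 of Proposition \ref{lower}. For divisorial $\nu$, the lower bounds for $r_X(\nu)$ are thus already forced by rational-valued $\mu$.
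\end{rem}

If $\mu$ must take non-negative integer values on $A$, several equations can be merged into one. The device is familiar from integer programming.

\begin{cor}\label{one}
For every divisorial valuation $\nu$ over $X$ there is a single $f\in A\setminus\{0\}$ such that for all $h\in A\setminus\{0\}$,
$$\nu(h)=\min\{\mu(h):\mu\ \text{is a divisorial valuation over $X$ with}\ \mu(f)=\nu(f)\}.$$
\end{cor}

\begin{proof}
Let $f_0,\ldots,f_n$ determine $\nu$. Choose distinct primes $p_i>\nu(f_i)$, let $M$ be their product, and put $f:=\prod f_i^{M/p_i}$. Suppose that $\mu(f)=\nu(f)$. Reducing modulo $p_i$ gives $\mu(f_i)\equiv\nu(f_i)\pmod{p_i}$. As $\mu(f_i)\geq0$ and $0\leq\nu(f_i)<p_i$, we get $\mu(f_i)\geq\nu(f_i)$ for all $i$. Since $\mu(f)=\nu(f)$, these are all equalities. Hence $\mu\geq\nu$ on $A$.
\end{proof}

Mondal proved that the non-trivial valuations in the minimal presentation of a finitely generated subdegree are divisorial \cite[Proposition 5.2]{Mon}. The next corollary characterizes divisoriality without assuming finite generation.

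\begin{cor}\label{subdegrees}
Let $\nu_1,\ldots,\nu_s$ be non-trivial integer-valued valuations of $K$, and put $v:=\min_j\nu_j$ on $A\setminus\{0\}$. Assume that no $\nu_j$ can be omitted, and that either $v\geq0$ or $v\leq0$. Then all the $\nu_j$ are Abhyankar iff there are $f_0,\ldots,f_n\in A\setminus\{0\}$ such that for all $h\in A\setminus\{0\}$,
$$v(h)=\min\{\mu(h):\mu\ \text{is a $\qq$-valuation with}\ \mu(f_i)=v(f_i)\ \text{for}\ 0\leq i\leq n\}.$$
\end{cor}

\begin{proof}
Let $U_j$ be the set of $u\in A\setminus\{0\}$ with $\nu_j(u)<\nu_l(u)$ for all $l\neq j$. It is non-empty and closed under products. For $u\in U_j$ and $h\in A\setminus\{0\}$ we have $u^mh\in U_j$ for large $m$. So $U_j$ generates $K^*$.

Suppose that the $\nu_j$ are Abhyankar. Choose $\nu_j$-independent $h_{j1},\ldots,h_{jn}\in U_j$. One of them has non-zero value, and we multiply the others by it. All the values $\nu_j(h_{ji})=v(h_{ji})$ are now non-zero and of the same sign. After passing to powers they are all equal to one integer $w$. Put $f_i:=\sum_jh_{ji}$. For $l\neq j$ we have $\nu_j(h_{li})>w$, so $f_i$ and $h_{ji}$ have the same initial form for $\nu_j$. Hence all the $\nu_j$ extend the same monomial valuation of $\kk(f_1,\ldots,f_n)$, and Proposition \ref{upper} provides $f_0$.

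Conversely, assume the displayed formula. Adding the inequalities $\mu(x_l)\geq v(x_l)$ for generators $x_l$ of $A$ does not change the class of $\mu$ in it. So $v$ is the minimum on $A$ of the vertices of a weighted system with $\Gamma=\qq$. Fix $u\in U_j$. For $h\in A\setminus\{0\}$ and large $m$,
$$\nu_j(h)=v(u^mh)-mv(u)=\min\{\mu(h):\mu\ \text{is a vertex with}\ \mu(u)=v(u)\}.$$
If each of these vertices exceeded $\nu_j$ on some element of $A$, the identity would fail for the product of those elements. So $\nu_j$ is a vertex, and is therefore Abhyankar.
\end{proof}

\section{Determination by $n$ Functions}\label{sec-n}

We begin with one variable. The following lemma refines the rank one uniqueness theorem of \cite{MO1}: one polynomial controls any finite set of prescribed functions.

\begin{lemma}\label{one-variable}
Let $F$ be a finitely generated field over $\kk$, and $\nu$ a real Abhyankar valuation of the rational function field $F(y)$. Then $\nu|_F$ is Abhyankar. For every finite set $S\subseteq F(y)^*$ there is a non-zero $f\in F[y]$ such that each $\Gamma_\nu$-valuation which agrees with $\nu$ on $F$ and on $f$ agrees with $\nu$ on $S$.
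\end{lemma}

\begin{proof}
Extend $\nu$ to $\bar F(y)$, where $\bar F$ is an algebraic closure, and let $\lambda$ be the restriction to $\bar F$. The transcendence degree of $\gr_\lambda\bar F$ is at most that of $F$. Since $\nu$ is Abhyankar, some $\In(y-\alpha)$ with $\alpha\in\bar F$ is transcendental over $\gr_\lambda\bar F$. With $\rho:=\nu(y-\alpha)$ this gives
$$\nu\Big(\sum c_i(y-\alpha)^i\Big)=\min_i\big(\lambda(c_i)+i\rho\big).$$
So the transcendence degrees of $\gr_\lambda\bar F$ and $\gr_\nu\bar F(y)$ differ by one, and $\nu|_F$ is Abhyankar by (E1).

Embed $(\bar F,\lambda)$ as a valued field in an algebraic closure $\Omega$ of the completion $\hat F$ of $F$. The automorphisms of $\Omega/\hat F$ preserve $\lambda$. Let $D$ be the set of $\beta\in\Omega$ such that $\lambda(\beta-\alpha')\geq\rho$ for some conjugate $\alpha'$ of $\alpha$ over $\hat F$. For every monic $h\in F[y]$ and every $\beta\in D$,
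\begin{align}\label{roots}
\nu(h)=\sum_{h(\theta)=0}\min\{\rho,\lambda(\beta-\theta)\},
\end{align}
where roots are counted with multiplicity. Indeed, this holds for $\beta=\alpha$. The right side does not change if we conjugate $\beta$, or add to it an element of value at least $\rho$.

Choose a monic $a\in F[y]$ which vanishes at $\alpha$ and is divisible by the numerators and denominators of all elements of $S$. Let $g\in\hat F[y]$ be the product of those monic irreducible factors of $a$ over $\hat F$ which have a root in $D$. Since $D$ is stable under conjugation, the roots of $g$ are exactly the roots of $a$ in $D$. By continuity of roots there is a monic $f\in F[y]$ such that each root of either of $f$, $g$ differs from some root of the other by an element of value greater than $\rho$. (If $\lambda$ is trivial, take $f=g$.) All roots of $f$ lie in $D$.

Let $\mu$ agree with $\nu$ on $F$ and on $f$. By (E1) we can extend it to $\bar F(y)$ so that it restricts to $\lambda$. Choose a root $\beta$ of $f$ for which $\tau:=\mu(y-\beta)$ is largest. Then $\mu(y-\theta)=\min\{\tau,\lambda(\beta-\theta)\}$ for each root $\theta$ of $f$. By \eqref{roots},
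$$\sum_{f(\theta)=0}\min\{\tau,\lambda(\beta-\theta)\}=\mu(f)=\nu(f)=\sum_{f(\theta)=0}\min\{\rho,\lambda(\beta-\theta)\}.$$
The left side is strictly increasing in $\tau$, because of the term $\theta=\beta$. Hence $\tau=\rho$.

Now let $\theta$ be a root of $a$, and suppose that $\mu(y-\theta)>\rho$. Then $\lambda(\beta-\theta)=\rho$, so $\theta\in D$. Some root $\beta'$ of $f$ then has $\lambda(\beta'-\theta)>\rho$. This gives $\mu(y-\beta')>\rho=\tau$, contrary to the choice of $\beta$. Hence $\mu(y-\theta)\leq\rho$, and therefore $\mu(y-\theta)=\min\{\rho,\lambda(\beta-\theta)\}$. By \eqref{roots}, $\mu$ and $\nu$ agree on every factor of $a$ in $F[y]$, and so on $S$.
\end{proof}

\begin{prop}\label{triangular}
Let $\nu$ be a real Abhyankar valuation of $\kk(t_1,\ldots,t_n)$, with $t_1,\ldots,t_n$ algebraically independent, and let $S$ be a finite set of non-zero elements of this field. There are non-zero $f_i\in\kk[t_1,\ldots,t_i]$, $1\leq i\leq n$, such that each $\Gamma_\nu$-valuation which agrees with $\nu$ on the $f_i$ agrees with $\nu$ on $S$.
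\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $F:=\kk(t_1,\ldots,t_{n-1})$, and let $f_n\in F[t_n]$ be given by Lemma \ref{one-variable}. Multiplication by an element of $F^*$ preserves its property, so we may assume $f_n\in\kk[t_1,\ldots,t_n]$. The condition
\begin{center}
$\mu(f_n)\neq\nu(f_n)$, or $\mu$ agrees with $\nu$ on $S$
\end{center}
is elementary, and it holds whenever $\mu|_F=\nu|_F$. By Lemma \ref{limit} it holds whenever $\mu$ agrees with $\nu$ on a certain finite set $T\subseteq F^*$. The induction hypothesis for $\nu|_F$ and $T$ gives $f_1,\ldots,f_{n-1}$.
\end{proof}

The next lemma holds in any rank.

\begin{lemma}\label{incomparable}
Let $f_1,\ldots,f_n\in A$ be algebraically independent. If two valuations $\mu,\nu$ of $K$ agree on $\kk(f_1,\ldots,f_n)$ and $\mu\geq\nu$ on $A$, then $\mu=\nu$.
\end{lemma}

\begin{proof}
Every element of $K$ has the form $h/p$ with $h\in A$ and $p\in\kk[f_1,\ldots,f_n]$. So $\mu\geq\nu$ on $K^*$, and passing to inverses gives equality.
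\end{proof}

\begin{thm}\label{criterion}
Let $\nu$ be a real Abhyankar valuation of $K$.
\begin{enumerate}
\item $r(\nu)=n$ iff there are algebraically independent $t_1,\ldots,t_n\in A$ such that $\nu$ is the only extension to $K$ of its restriction to $\kk(t_1,\ldots,t_n)$.
\item If $\nu$ is centered on $X$, and for some algebraically independent $t_1,\ldots,t_n\in A$ no other extension of that restriction is centered on $X$, then $r_X(\nu)\leq n$.
\item If $X$ has a birational morphism to $\aaa^n$, then $r(\nu)=n$.
\end{enumerate}
\end{thm}

\begin{proof}
If $t_1,\ldots,t_n$ determine $\nu$, they are algebraically independent by Proposition \ref{lower}. Every extension of the restriction of $\nu$ is then at least $\nu$ on $A$, and so equals $\nu$ by Lemma \ref{incomparable}.

Conversely, let $t_1,\ldots,t_n$ be as in assertion 1 and put $F:=\kk(t_1,\ldots,t_n)$. By (E1), $\nu|_F$ is Abhyankar. Let $g_0,\ldots,g_n$ determine $\nu$. The elementary condition `$\mu(g_i)=\nu(g_i)$ for all $i$' holds whenever $\mu|_F=\nu|_F$. By Lemma \ref{limit} it follows from agreement on a finite subset of $F^*$. By Proposition \ref{triangular} it follows from agreement on $n$ elements of $\kk[t_1,\ldots,t_n]\subseteq A$. These elements determine $\nu$.

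For assertion 2 use the same argument with the condition `$\mu$ is not centered on $X$, or $\mu(g_i)=\nu(g_i)$ for all $i$'. Assertion 3 is the case $F=K$ of assertion 1.
\end{proof}

Assertion 3 applies to affine open subsets of $\aaa^n$. It also applies to normal affine toric varieties, since a full-dimensional rational cone contains a basis of the lattice. It is false for valuations of higher rank, over every field.

\begin{example}\label{rank-two}
Let $X=\aaa^2$, and let $N$ be the nodal cubic defined by $g:=xy+x^3+y^3$. Let $p_1,p_2$ be its branches at the origin. Define valuations with values in the lexicographically ordered group $\zz^2$ by
$$\nu_i(h):=\big(m,\ \ord_{p_i}((h/g^m)|_N)\big),\qquad m:=\ord_N(h).$$
They are Abhyankar and centered at the origin. We claim that $r_X(\nu_1)=r(\nu_1)=3$.

Suppose that $f_1,f_2$ determine $\nu_1$ on $X$. Their values span $\qq^2$, by Proposition \ref{lower}. So we may assume that $g$ divides $f_1$, and some Laurent monomial $\phi$ in $f_1,f_2$ has value $(0,e)$ with $e>0$. Consider a $\zz^2$-valued valuation $\mu$ centered on $X$ such that $\mu(f_1)$ has positive first coordinate and $\mu(\phi)=(0,e')$ with $e'>0$. After an order-preserving automorphism of $\qq^2$, it agrees with $\nu_1$ on $f_1$ and $f_2$. As these values are linearly independent, it agrees with $\nu_1$ on $\kk(f_1,f_2)$. By Lemma \ref{incomparable}, $\mu$ has the same valuation ring as $\nu_1$.

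We exhibit such a $\mu$ with a different ring. If $\phi$ is regular at the origin, it vanishes there, and we take $\mu=\nu_2$. Otherwise the origin is a point of indeterminacy of $\phi$, because $\nu_1(1/\phi)<0$. Resolving it produces an exceptional curve $E$ on which $\phi$ is non-constant. We take for $\mu$ the composite of $\ord_E$ with the order at a zero of $\phi|_E$. In both cases we have a contradiction.
\end{example}

\section{Zero-Cycles and Sharpness}\label{sec-cycles}

Let $\CH_j$ denote the group of $j$-dimensional cycles modulo rational equivalence. Flat pull-back is an isomorphism
\begin{align}\label{torus}
\CH_j(X)\cong\CH_{j+m}(X\times\gm^m).
\end{align}
This follows by induction from homotopy invariance and the localization sequence \cite[Theorem 3.3 and Proposition 1.8]{Ful}, since $W\times\{0\}$ is a principal divisor on $W\times\aaa^1$ for each subvariety $W$. We also use that a Noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field \cite[Tag 00PH]{Stacks}.

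\begin{prop}\label{obstruction}
Let $\nu$ be a valuation whose center $Z$ on $X$ has codimension $c\geq1$. If $r_X(\nu)=c$, then $[Z]$ is torsion in $\CH_{n-c}(X)$.
\end{prop}

\begin{proof}
Let $f_1,\ldots,f_c$ determine $\nu$ on $X$. By Proposition \ref{lower} their values are positive and span $\Gamma_\nu$. Assume that $[Z]$ is not torsion.

\begin{claim}
For each finite set $T\subseteq\zz^c$ there is a valuation $\mu_T$ centered on $X$, with center not contained in $Z$, such that $\mu_T(f^a)$ and $\nu(f^a)$ have the same sign (positive, zero or negative) for all $a\in T$.
\end{claim}

\begin{proof}
We may assume $T=-T$. Adjoin to $A$ those $f^a$, $a\in T$, which have $\nu(f^a)\geq0$, and localize at the center of $\nu$. Let $\lambda$ be an integer-valued valuation of $K$ which dominates this local ring. It has center $Z$ on $X$, and the same signs as $\nu$ on the $f^a$, $a\in T$. Put
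$$w_i:=\lambda(f_i)>0,\qquad\phi_i:=f_i^{w_c}/f_c^{w_i},\qquad Y:=\spec A[\phi_1^{\pm1},\ldots,\phi_{c-1}^{\pm1}].$$
Then $Y$ is an $n$-dimensional closed subvariety of $X\times\gm^{c-1}$. The valuation $\lambda$ is centered on $Y$ and $\lambda(f_c)>0$. So the zero set of $f_c$ on $Y$ is non-empty, of pure dimension $n-1$.

Suppose that this zero set lies in $Z\times\gm^{c-1}$, which is irreducible of dimension $n-1$. Then the divisor of $f_c$ on $Y$ is a positive multiple of $[Z\times\gm^{c-1}]$. By \eqref{torus}, $[Z]$ is torsion, contrary to our assumption.

Hence $f_c$ vanishes at a point of $Y$ which does not lie over $Z$. Let $\mu_T$ be a discrete valuation dominating the local ring of that point. Then $\mu_T(\phi_i)=0$ and $\mu_T(f_c)>0$. So $(\mu_T(f_i))_i$ is a positive multiple of $(w_i)_i$, and $\mu_T$ has the required signs.
\end{proof}

Apply assertion 1 of Lemma \ref{limit} with $\Gamma=0$. We obtain a valuation $\mu$ centered on $X$, with center not contained in $Z$, such that $\mu(f^a)$ and $\nu(f^a)$ have the same sign for {\em all} $a\in\zz^c$. The rule $\nu(f^a)\mapsto\mu(f^a)$ therefore extends to an order-preserving embedding of $\Gamma_\nu$ in $\Gamma_\mu$. This makes $\mu$ a $\Gamma_\nu$-valuation with $\mu(f_i)=\nu(f_i)$ for all $i$. But some $h$ in the ideal of $Z$ has $\mu(h)=0<\nu(h)$, which contradicts \eqref{determine}.
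\end{proof}

For the converse we need two known results. The first is due to Roitman, Milne, Levine, Srinivas and Krishna; see \cite[Section 1]{Kri} for the general statement and its history. The second is Murthy's theorem \cite[Section 3]{Mur}, whose torsion-freeness hypothesis on $K_0$ always holds by \cite{Kri}.

\begin{thm}\label{murthy}
Let $X$ be a smooth affine variety of dimension $n\geq2$ over an algebraically closed field. Then $\CH_0(X)$ is torsion-free. If the class of a closed point vanishes in $\CH_0(X)$, then its maximal ideal is generated by $n$ elements.
\end{thm}

\begin{thm}\label{exact}
Let $\kk$ be algebraically closed, $X$ smooth, and $\nu$ a real Abhyankar valuation centered at a closed point $x$. Then $r_X(\nu)=n$ if $[x]$ is torsion in $\CH_0(X)$. Otherwise $r_X(\nu)=r(\nu)=n+1$.
\end{thm}

\begin{proof}
Theorem \ref{main} gives $n\leq r_X(\nu)\leq r(\nu)\leq n+1$. So the second assertion follows from Proposition \ref{obstruction}. Suppose that $[x]$ is torsion.

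If $n=1$, some $f\in A$ has $x$ as its only zero. A valuation $\mu$ centered on $X$ with $\mu(f)=\nu(f)$ has center $x$. Its ring is thus the discrete valuation ring $\mathcal O_{X,x}$, and $\mu=\nu$.

If $n\geq2$, Theorem \ref{murthy} gives generators $t_1,\ldots,t_n$ of the maximal ideal $\mmm$ of $x$. They are algebraically independent, since they form a regular system of parameters. Let $\mu$ be centered on $X$ and agree with $\nu$ on $\kk(t_1,\ldots,t_n)$. By (E1) it is real, and its center is $x$ because $\mu(t_i)>0$ for all $i$. Given $h\in A\setminus\{0\}$, choose $m$ so large that $\mu>\mu(h)$ and $\nu>\nu(h)$ on $\mmm^m$. Since $A/\mmm=\kk$, there is $p\in\kk[t_1,\ldots,t_n]$ with $h-p\in\mmm^m$. Then
$$\mu(h)=\mu(p)=\nu(p)=\nu(h).$$
So $\mu=\nu$, and assertion 2 of Theorem \ref{criterion} gives $r_X(\nu)\leq n$.
\end{proof}

\begin{cor}\label{sharp}
For every $n\geq1$, the smooth complex variety
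$$X:=\{x_1^{n+2}+\cdots+x_{n+1}^{n+2}=1\}\subseteq\cc^{n+1}$$
has a point $x$ such that $r_X(\nu)=r(\nu)=n+1$ for every Abhyankar valuation $\nu$ centered at $x$. This applies in particular to the divisorial valuation $\ord_x$.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{obstruction} it suffices to find a point whose class is not torsion. The projective closure $\bar X$ is smooth and has trivial canonical bundle.

If $n=1$, then $\CH_0(X)\otimes\qq$ is the quotient of the uncountable vector space $\operatorname{Pic}(\bar X)\otimes\qq$ by a finite-dimensional subspace, so it is non-zero.

Let $n\geq2$. By the theorem of Mumford and Roitman \cite[Theorem 10.17]{Voi}, a smooth complex projective $n$-fold whose $\CH_0$ is supported on a divisor has no non-zero holomorphic $n$-form. Hence $\CH_0(\bar X)$ is not supported on $\bar X\setminus X$, that is, $\CH_0(X)\neq0$. This group is torsion-free by Theorem \ref{murthy}.
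\end{proof}

\begin{remuestion}\label{question}
When $[x]$ is torsion, $r(\nu)$ may exceed $r_X(\nu)$. Let $X$ be the complement of two points $a,b$ of a complex elliptic curve, with $a-b$ of infinite order. Let $x$ be the point with $x\sim2a-b$. Then $r_X(\ord_x)=1$. If $r(\ord_x)$ were $1$, Theorem \ref{criterion} would give a regular function on $X$ whose only zero on the complete curve is $x$. Then $mx\sim ia+(m-i)b$ with $m\geq1$ and $0\leq i\leq m$. This gives $(2m-i)(a-b)\sim0$, which is impossible. We know no such example in higher dimension. In the setting of Theorem \ref{exact}, is $r(\nu)=r_X(\nu)$ whenever $n\geq2$?
\end{remuestion}

\end{document}
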